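\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\wt}{{\mathtt{wt}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{The minimum distances of two classes of constacyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Sun, Xie, Chen and Ding gave lower bounds for a class of negacyclic codes of length $(q^m-1)/2$ and a class of constacyclic codes $\C_{(q,m,\ell)}$ of length $(q^m-1)/(q-1)$. They asked for better bounds or for the exact minimum distances. In this paper, the minimum distance of the second class is determined for about two thirds of the values of $\ell$ when $q$ is odd, and for about one third when $q$ is even. If $m\geq 3\ell+4$ and $m\neq 3\ell+6$, then $\C_{(q,m,m-1-\ell)}$ has minimum distance $q^{\ell+1}$, and $\C_{(q,m,\ell)}$ has minimum distance $3q^\ell$ for odd $q$. All minimum weight codewords lie in a projective Reed-Muller subcode. For the first class and its duals, the bound $(q^{m/2}-1)/2$ is proved for every even $m$, so that a square-root-like bound now holds for all $m$.
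\end{abstract}

\section{Introduction}

Throughout, $q>2$ is a power of a prime $p$, $m\geq 2$, and $\beta$ is a primitive element of $\gf(q^m)$. For $\lambda\in\gf(q)^*$, a {\it $\lambda$-constacyclic code} of length $n$ is an ideal of $\gf(q)[x]/(x^n-\lambda)$. It is {\it negacyclic} when $\lambda=-1$. If $r\mid(q-1)$, $n=(q^m-1)/r$ and $\lambda=\beta^n$, such a code is specified by its {\it defining set}, which consists of those $i\equiv1\pmod r$, $0\le i<q^m-1$, for which $\beta^i$ is a root of every codeword. We write $d(\C)$ for the minimum distance of $\C$. The number of nonzero $q$-adic digits of $i$ is denoted by $\wt(i)$, and the sum of these digits by $\wt_q(i)$.

Chen, Sun, Xie, Chen and Ding \cite{CSXCD} studied two classes of such codes by means of the constacyclic BCH bound \cite{KS90}. In the first class $q$ is odd, $r=2$, and the defining set of $\C_{(e,n)}$, $e\in\{0,1\}$, consists of the odd $i$ with $\wt(i)\equiv e\pmod 2$. Their bounds have order $\sqrt n$ if $m$ is odd or $q=3$. For $q\geq5$ and $m=2^ab$, with $a\ge1$ and $b\geq3$ odd, they obtained $q^{(m-2^a)/2}+q$. This has order $n^{1/3}$ when $b=3$, and the case $m=2^a$ was not covered.

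In the second class $r=q-1$, and $\C_{(q,m,\ell)}$ has defining set
$$T_{(q,m,\ell)}=\{i:\ \wt_q(i)=1+(q-1)\ell\},\qquad 0\le \ell\le m-1.$$
Except for at most four central values of the index, the bounds of \cite{CSXCD} are
\begin{equation}\label{old}
2q^\ell+1\leq d(\C_{(q,m,\ell)})\leq 3q^\ell,\qquad d(\C_{(q,m,m-1-\ell)})\geq (q-1)q^\ell+1\qquad(\ell<m/2).
\end{equation}
The upper bound comes from a subcode, the constacyclic projective Reed-Muller code of Sun, Ding and Wang \cite{SDW}.

Later work obtained larger distances by choosing other defining sets. Chen and Sha \cite{CS} constructed constacyclic codes of rate near $1/2$ and distance of order at least $n/\log n$. Xu and Fang \cite{XF} and Song \cite{Song} constructed binary cyclic codes whose distance and dual distance are both $n^{1-o(1)}$. These results do not apply to the two classes above, for which we know of no improvement on \cite{CSXCD}.

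Our objective is the problem posed at the end of \cite{CSXCD}, namely to sharpen the bounds for these two classes or to find the exact distances. We prove the following.
\begin{enumerate}
\item If $m\geq3\ell+4$ and $m\neq3\ell+6$, then
$$d(\C_{(q,m,\ell)})=3q^\ell\ \text{ for odd }q,\qquad d(\C_{(q,m,m-1-\ell)})=q^{\ell+1}\ \text{ for all }q>2.$$
The minimum weight codewords are those of a projective Reed-Muller subcode (Theorem \ref{thm:second}).
\item For all odd $q$ and all even $m$, both $\C_{(1,n)}$ and $\C_{(1,n)}^\perp$ have minimum distance at least $(q^{m/2}-1)/2$ (Theorem \ref{thm:first}).
\end{enumerate}

The first result concerns linear dependence among Frobenius-twisted tensor products of points. The smallest dependent sets of this kind were studied in \cite{DLP,GP} and lie on lines. The sets needed here are larger and have few collinear points. We combine a determinant argument with lacunary polynomials, in the spirit of R\'edei \cite{Redei} and Blokhuis \cite{Blokhuis}. The proof of the second result splits the exponents into two halves, as in the product method of van Lint and Wilson \cite{LW}.

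Section \ref{sec2} collects the tools. Sections \ref{sec3} and \ref{sec4} treat the first and the second class. Section \ref{sec5} lists the cases that remain open.

\section{Preliminaries}\label{sec2}

Let $\F$ be the algebraic closure of $\gf(q)$. The {\it support} of a word $c=(c_0,\ldots,c_{n-1})$ is taken to be $V=\{\beta^k:c_k\neq0\}$. We write $c_v$ for $c_k$ when $v=\beta^k$, so that $c(\beta^i)=\sum_{v\in V}c_vv^i$.

A {\it linear function} on a $\gf(q)$-subspace $W$ of $\gf(q^m)$ is a $\gf(q)$-linear map $W\to\F$. These functions form an $\F$-space of dimension $\dim W$.

\begin{lemma}\label{lem:moore}
If $\gcd(h,m)=1$ and $v_1,\ldots,v_k\in\gf(q^m)$ are linearly independent over $\gf(q)$, then the matrix $(v_j^{q^{hi}})_{0\le i<k,\,1\le j\le k}$ is nonsingular.
\end{lemma}

\begin{proof}
Since $\gcd(h,m)=1$, the $v_j$ remain independent over $\gf(q^h)$. The determinant is their Moore determinant over that field \cite[Lemma 3.51]{LN}.
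\end{proof}

The next lemma is the partial fraction form of the BCH argument, familiar from Goppa codes.

\begin{lemma}\label{lem:pf}
Let $y_1,\ldots,y_w\in\F$ be distinct and let $a_1,\ldots,a_w\in\F$. Put $b(t)=\prod_k(t-y_k)$ and $R(t)=b(t)\sum_k a_k/(t-y_k)$. Then $R(y_k)=b'(y_k)a_k$. If $\sum_ka_ky_k^i=0$ for $0\leq i<e$, then $\deg R\leq w-1-e$. In particular, all $a_k$ vanish if $e\geq w$.
\end{lemma}

\begin{proof}
The first claim follows by substitution. For the others, expand $R/b=\sum_{i\geq0}(\sum_ka_ky_k^i)t^{-i-1}$.
\end{proof}

Let $n=(q^m-1)/(q-1)$, $1\leq s\leq q-2$ and $0\leq\ell\leq m-2$. Define
$$\A(s,\ell)=\{c\in\gf(q)^n:\ c(\beta^i)=0\text{ for all }0\le i<q^m\text{ with }\wt_q(i)=s+(q-1)\ell\}$$
and $\cP(s,\ell)=\bigcap_{j=0}^{\ell}\A(s,j)$. Then $\C_{(q,m,\ell)}=\A(1,\ell)$. Since $\wt_q(q^m-1-i)=(q-1)m-\wt_q(i)$, reversing the coordinates turns $\C_{(q,m,m-1-\ell)}$ into $\A(q-2,\ell)$.

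\begin{lemma}[\cite{Sorensen}, see also \cite{SDW}]\label{lem:prm}
The code $\cP(s,\ell)$ is a projective Reed-Muller code with minimum distance $(s+2)q^\ell$.
\end{lemma}

\begin{proof}
Put $D=s+(q-1)\ell$. The maps $v\mapsto v^{q^j}$, $0\le j<m$, are a basis of the linear functions on $\gf(q^m)$. Hence the monomials $v^i$ defining $\cP(s,\ell)$ span the same functions as the forms of degree $D$ on $\gf(q^m)\cong\gf(q)^m$. Thus $\cP(s,\ell)$ is the dual of the projective Reed-Muller code of order $D$.

By \cite{Sorensen}, as $(q-1)\nmid D$, this dual is the projective Reed-Muller code of order $(m-1)(q-1)-D$. Also by \cite{Sorensen}, the code of order $a(q-1)+b+1$, where $0\le a\le m-2$ and $0\le b<q-1$, has minimum distance $(q-b)q^{m-2-a}$. Here $a=m-2-\ell$ and $b=q-2-s$.
\end{proof}

We also use a theorem of Beutelspacher on blocking sets.

\begin{lemma}[\cite{Beutel}, see also \cite{Heim}]\label{lem:block}
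Let $1\le\ell\le k$, and let $B$ be a set of points of $\mathrm{PG}(k,q)$ that meets every subspace of codimension $\ell$. If $B$ contains no subspace of dimension $\ell$, then $|B|\geq q^\ell+q^{\ell-1}+\cdots+1+q^{\ell-1}\sqrt q$.
\end{lemma}

\section{The first class of constacyclic codes}\label{sec3}

In this section $q$ is odd, $n=(q^m-1)/2$ and $\sigma(i)=(-1)^{\wt(i)}$. The defining sets of $\C_{(0,n)}$ and $\C_{(1,n)}$ are complementary, so $\C_{(1,n)}^\perp$ has the same parameters as $\C_{(0,n)}$.

\begin{lemma}\label{lem:pattern}
If $(\sigma(a),\sigma(a+1),\sigma(a+2))=(1,-1,-1)$, then $q\mid a$.
\end{lemma}

\begin{proof}
If the last digit of $a$ lies between $1$ and $q-2$, then $\sigma(a)=\sigma(a+1)$. If it equals $q-1$, then $\sigma(a+1)=-\sigma(a+2)$.
\end{proof}

\begin{theorem}\label{thm:first}
Let $q$ be odd and $m$ be even. Then $d(\C_{(1,n)})$ and $d(\C_{(1,n)}^\perp)$ are at least $(q^{m/2}-1)/2$. For $q=3$, the self-dual code $\C_{(1,n)}$ has minimum distance at least $(3^{m/2}+3)/2$.
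\end{theorem}

\begin{proof}
Put $H=q^{m/2}$. Suppose that $\C_{(0,n)}$ or $\C_{(1,n)}$ contains a nonzero word $c$ whose weight $w$ satisfies $2w\leq H-3$. Let $V$ be its support and let $S_i=c(\beta^i)$. There is a sign $\epsilon$ such that $\sigma(i)S_i=\epsilon S_i$ for all odd $i$ with $0<i<q^m$. The squares of the elements of $V$ are distinct, so
$$R(x)=\prod_{v\in V}(x^2-v^2)=\sum_a r_ax^a$$
has $2w$ simple roots. Only even $a$ occur, and $r_0\neq0$.

Fix $j\in\{0,1,2\}$ and put $R_j(x)=\sum_a\sigma(a+j)r_ax^a$. Let $0\leq b<H$ with $b+j$ odd. Since $a+j<H$, we have $\sigma(a+j+Hb)=\sigma(a+j)\sigma(b)$. Therefore
$$\sum_{v\in V}c_vR_j(v)v^{j+Hb}=\sum_a\sigma(a+j)r_aS_{a+j+Hb}
=\epsilon\sigma(b)\sum_{v\in V}c_vR(v)v^{j+Hb}=0.$$
The admissible $b$ form a progression with difference $2$ and at least $(H-1)/2>w$ terms, and the elements $v^{2H}$ are distinct. Lemma \ref{lem:pf} gives $R_j(v)=0$ for all $v\in V$.

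The polynomial $R_j$ is even and has degree $2w$, so it is a scalar multiple of $R$. The constant terms show that $R_j=\sigma(j)R$. Hence $\sigma(a+j)=\sigma(j)$ for $j=0,1,2$ whenever $r_a\neq0$. By Lemma \ref{lem:pattern}, $R$ is a polynomial in $x^q$. This is impossible, because its roots are simple.

For $q=3$ the code is self-dual \cite{CSXCD}, so its weights are divisible by $3$. As $(3^{m/2}-1)/2\equiv1\pmod3$, the last claim follows.
\end{proof}

Theorem \ref{thm:first} improves on \cite{CSXCD} for every odd $q$ and every even $m\geq6$. Table \ref{tab1} gives some instances.

\begin{table}[ht]
\centering
\caption{Lower bounds on $d(\C_{(1,n)})$ and $d(\C_{(1,n)}^\perp)$}\label{tab1}
\begin{tabular}{|c|c|c|c|}\hline
$q$&$m$&Bound in \cite{CSXCD}&Theorem \ref{thm:first}\\\hline
3&6&12&15\\
3&8&21&42\\
5&6&30&62\\
5&8&none&312\\
5&12&630&7812\\\hline
\end{tabular}
\end{table}

\section{The second class of constacyclic codes}\label{sec4}

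Now let $n=(q^m-1)/(q-1)$. The following assumptions apply to all lemmas of this section.
\begin{enumerate}
\item $1\leq s\leq q-2$, and $q$ is odd if $s=1$.
\item $\ell\geq1$, $m\geq3\ell+4$ and $m\neq3\ell+6$. We put $Q=q^\ell$ and $Q_1=q^{\ell-1}$.
\item $c\in\A(s,\ell)$ is nonzero and has weight $w\leq(s+2)Q$. Its support is $V$, and $W$ is the $\gf(q)$-span of $V$.
\end{enumerate}
Our aim is to prove that $c\in\cP(s,\ell)$.

The elements of $V$ are pairwise independent over $\gf(q)$, and $w\geq2$. A {\it secant} is an intersection of $V$ with a two-dimensional subspace of $W$ that has at least two elements. We first show that $c$ satisfies all checks of degree $s$ on each secant separately. This leads to $\dim W=\ell+2$. On so small a space, the checks of $\A(s,\ell)$ imply those of $\cP(s,\ell)$.

Choose $h$ with
\begin{equation}\label{eq:h}
\gcd(h,m)=1,\qquad h\geq\ell+1,\qquad m-2h\geq\ell+1.
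\end{equation}
One may take $h=a$ if $m=3a+1$, and $h=a+1$ if $m=3a+2$. If $m=3a$, then $a\geq\ell+3$, and one takes for $h$ a member of $\{a-1,a+1\}$ that is prime to $3$.

For a vector $x$, let $x^{[e]}$ be its coordinatewise $e$-th power. With $\xi=(\xi_1,\xi_2,\xi_3)$, define
$$\pi_v=(v,v^{q^h},v^{q^{2h}}),\qquad u_v=\pi_v^{[Q]},\qquad L_v(\xi)=\pi_v\cdot\xi .$$
The maps $v\mapsto\pi_v$ and $v\mapsto u_v$ are $\gf(q)$-linear. By Lemma \ref{lem:moore}, they send any two or three $\gf(q)$-independent elements to $\F$-independent vectors. For $\alpha,\gamma,\zeta\in\F^3$ we use the linear functions
$$X(v)=\pi_v\cdot\alpha,\qquad Y(v)=\pi_v\cdot\gamma,\qquad Z(v)=u_v\cdot\zeta,$$
and we often omit the argument $v$.

\begin{lemma}\label{lem:checks}
We have $\sum_{v\in V}c_vf(v)=0$ for each of the following functions $f$, where $0\leq a\leq E$.
\begin{enumerate}
\item $f=Z^jX^{E-a}Y^a$, with $0\leq j\leq s$ and $E=(s+1-j)Q-1$.
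\item $f=Z^sX^{(j-i)Q}Y^{iQ}X^{E-a}Y^a$, with $0\leq i\leq j\leq q-1-s$ and $E=Q-jQ_1-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $a$ and $E-a$ add without carries in base $q$. Hence $f=\prod_{k=0}^{\ell}g_k(\pi_v^{[q^k]})$ for ternary forms $g_k$. Their degrees are $q-1,\ldots,q-1,s$ in the first case, and $q-1,\ldots,q-1,q-1-j,s+j$ in the second. By (\ref{eq:h}), the positions $k$, $h+k$, $2h+k$ with $0\leq k\leq\ell$ are distinct and less than $m$. So $f$ is a linear combination of powers $v^e$ with $e<q^m$ and $\wt_q(e)=s+(q-1)\ell$.
\end{proof}

For $0\leq j\leq s+1$, consider the rational function
$$G_j(\xi)=\sum_{v\in V}\frac{c_vX^{(s+1-j)Q}Z^j}{L_v(\xi)}.$$

\begin{lemma}\label{lem:rank}
For all $\alpha,\zeta$ and $1\leq j\leq\max\{1,s-1\}$, we have $G_0G_{j+1}=G_1G_j$.
\end{lemma}

\begin{proof}
{\it Case 1: $s\geq2$.} It is enough to prove the identity at $\xi=\gamma+t\alpha$ for generic $\alpha$ and $\gamma$. Then $X$ has no zero on $V$, the values $y_v=-Y(v)/X(v)$ are distinct, and $L_v(\xi)=X(v)(t-y_v)$. Write $G_j=R_j(t)/\prod_v(t-y_v)$. By Lemmas \ref{lem:pf} and \ref{lem:checks}(1),
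$$\deg R_j\leq w-1-(s+1-j)Q\qquad(0\leq j\leq s).$$
The formula for $R_j(y_v)$ in Lemma \ref{lem:pf} shows that $R_0R_{j+1}-R_1R_j$ vanishes at all $w$ points $y_v$. For $j\leq s-1$ its degree is at most
$$2w-2-(2s+1-j)Q\leq 2w-2-(s+2)Q<w.$$
Hence it is zero.

{\it Case 2: $s=1$ and $q$ is odd.} Put
$$\eta=\xi^{[Q]},\qquad \Pi=\prod_{v\in V}L_v,\qquad P=\Pi\sum_{v\in V}\frac{c_v\,u_vu_v^T}{L_v}.$$
Then $P$ is a symmetric $3\times3$ matrix of forms of degree $w-1$ in $\xi$. The Gram matrix of $P/\Pi$ on the vectors $\alpha^{[Q]},\zeta$ has determinant $G_0G_2-G_1^2$. So it suffices to show that $P$ has rank at most one. Since $u_v\cdot\eta=L_v^Q$, Lemma \ref{lem:checks}(1) with $j=1$ and $a=0$ gives
$$P\eta=\Pi\sum_{v\in V}c_vL_v^{Q-1}u_v=0.$$

Let $K$ be the skew-symmetric matrix with $Kx=\eta\times x$. The entries of $\eta$ form a regular sequence, so their Koszul complex is exact. That is, a polynomial vector $x$ satisfies $\eta\cdot x=0$ only if $x=Kz$ for a polynomial vector $z$, and it satisfies $Kx=0$ only if it is a polynomial multiple of $\eta$.

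Thus $P=KM$ for a polynomial matrix $M$, and $KM\eta=0$ gives $M\eta=f\eta$ for a polynomial $f$. The rows of $M-fI$ are orthogonal to $\eta$, so $M-fI=A_0K^T$ and $P=fK+KA_0K^T$. As $q$ is odd, we may average this equation with its transpose. We obtain
$$P=KAK^T,$$
where $A$ is a symmetric matrix of forms of degree $e=w-1-2Q\leq Q-1$.

Fix $v\in V$ and restrict to the projective line $L_v=0$. There $P$ is a multiple of $u_vu_v^T$, and $\eta\cdot u_v=0$. Take a constant vector $z\neq0$ with $z\cdot u_v=0$. Then $Pz=0$, and $K^Tz=z\times\eta$ is a multiple of $u_v$ that is not identically zero. Hence $\eta\times Au_v=0$ on the line. The entries of $\eta$ restrict to binary forms of degree $Q$ without a common zero, so $Au_v$ is a polynomial multiple of $\eta$ there. Since $e<Q$, it follows that $Au_v=0$ on the line.

Consequently $\Pi$ divides $\det A$. As $3e<w$, we get $\det A=0$. The adjugate of $A$ is then symmetric of rank at most one. Either it is zero, or $\adj A=\delta\kappa\kappa^T$ for a form $\delta$ and a vector of forms $\kappa$ with $\deg\delta+2\deg\kappa=2e$. In the first case $\adj P=0$. In the second case, the formula $\adj K=\eta\eta^T$ gives
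$$\adj P=\delta\,(\kappa\cdot\eta)^2\,\eta\eta^T .$$
On each line $L_v=0$ the matrix $P$ has rank at most one, so $\Pi$ divides $\delta\,(\kappa\cdot\eta)$. This form has degree at most $2e+Q<w$ and must vanish. So $\adj P=0$ in both cases, as required.
\end{proof}

\begin{lemma}\label{lem:secant}
Every secant $S$ has at least $s+2$ elements, and $\sum_{v\in S}c_vU(v)^s=0$ for every linear function $U$.
\end{lemma}

\begin{proof}
Let $\xi_S\neq0$ be orthogonal to all $\pi_v$ with $v\in S$. By Lemma \ref{lem:moore}, $L_v(\xi_S)\neq0$ for $v\in V\setminus S$. Replace $\xi$ by $\xi_S+t\xi$ in Lemma \ref{lem:rank} and compare the coefficients of $t^{-2}$. The identities of that lemma then hold for the partial sums
$$G_j^S=\sum_{v\in S}\frac{c_vU(v)^{s+1-j}Z(v)^j}{L(v)},$$
where $U=X^Q$ and $L(v)=L_v(\xi)$.

As $\alpha,\zeta,\xi$ vary, $U,Z,L$ run independently through all linear functions on the span of $S$. We may therefore take $Z=L$. With $\tau_j=\sum_{v\in S}c_vU(v)^{s-j}L(v)^j$, the identities become
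\begin{equation}\label{eq:local}
G_0^S\,\tau_j=\tau_0\tau_{j-1}\qquad(1\leq j\leq\max\{1,s-1\}).
\end{equation}
Fix $U$ without zeros on $S$, and regard $L$ as the variable. The reduced denominator of $G_0^S$ has degree $|S|\geq2$, whereas $\tau_0$ is constant and $\tau_1$ is linear. So (\ref{eq:local}) with $j=1$ forces $\tau_1=\tau_0=0$. The remaining identities give $\tau_j=0$ for all $j\leq s-1$.

These polynomial identities hold for generic $U$, hence for all $U$. Exchanging $U$ and $L$ in $\tau_0$ gives $\tau_s=0$. Thus $\sum_{v\in S}c_vg(v)=0$ for every form $g$ of degree $s$ on the span of $S$. If $|S|\leq s+1$, some such $g$ vanishes at all but exactly one element of $S$, which is a contradiction.
\end{proof}

For $v\in V$, let $B_v$ be the set of secants through $v$. We regard it as a set of points of the projective space of $W/\langle v\rangle$. Suppose that $M:V\to\F$ vanishes at $v$ and takes a constant value $M(S)$ on $S\setminus\{v\}$ for each $S\in B_v$. By Lemma \ref{lem:secant}, every linear function $U$ satisfies
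\begin{equation}\label{eq:proj}
\sum_{x\in V}c_xU(x)^sM(x)=-c_vU(v)^s\sum_{S\in B_v}M(S).
\end{equation}
This applies to any form $M$ of positive degree divisible by $q-1$ in linear functions that vanish at $v$.

\begin{lemma}\label{lem:count}
For every $v\in V$, we have $Q<|B_v|<Q+2Q_1$.
\end{lemma}

\begin{proof}
Choose a basis $\alpha,\gamma$ of $\pi_v^\perp$ such that $X$ has no zero on $V\setminus\{v\}$, and choose $\zeta$ with $Z(v)\neq0$. By Lemma \ref{lem:moore}, $Y/X$ takes distinct values $y_S$ on the secants $S\in B_v$. Put
$$\mu_{j,i}=X^{Q-1+j(Q-Q_1)}(Y/X)^{iQ},$$
which is a well-defined function on $B_v$. Lemma \ref{lem:checks}(2) and Equation (\ref{eq:proj}) with $U=Z$ give
\begin{equation}\label{eq:mom}
\sum_{S\in B_v}\mu_{j,i}(S)\,y_S^a=0\qquad(0\leq i\leq j\leq q-1-s,\quad 0\leq a<Q-jQ_1).
\end{equation}
By Lemma \ref{lem:pf}, the case $j=0$ shows that $|B_v|=Q+k$ with $k\geq1$. Lemma \ref{lem:secant} gives $(s+1)|B_v|\leq w-1$, so $k<Q/(s+1)$. If $s=q-2$, then $k<Q/(q-1)<2Q_1$, as claimed.

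Let $s\leq q-3$. Then $q\geq4$, so $k+2Q_1<Q$, and (\ref{eq:mom}) is available for $j\leq2$. Let $F_{j,i}$ be the polynomial of Lemma \ref{lem:pf} for the nodes $y_S$ and the coefficients $\mu_{j,i}(S)$. Then $\deg F_{j,i}\leq k-1+jQ_1$, and $F_{j,0}$ vanishes at no $y_S$. The equations
$$F_{0,0}F_{2,0}=F_{1,0}^2,\qquad F_{0,0}F_{2,2}=F_{1,1}^2$$
hold at every $y_S$. Their degrees are at most $2k-2+2Q_1<|B_v|$, so they hold identically.

Write $F_{1,1}/F_{1,0}=a_1/a_0$ in lowest terms. Then $a_0^2F_{2,2}=a_1^2F_{2,0}$. Hence $a_0^2$ divides $F_{2,0}$, and
$$2\deg a_0\leq k-1+2Q_1.$$
Since $\deg a_1<Q$, the polynomial $t^Qa_0(t)-a_1(t)$ has degree $Q+\deg a_0$. It vanishes at every $y_S$, so $k\leq\deg a_0$. The two inequalities give $k<2Q_1$.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\dim W=\ell+2$.
\end{lemma}

\begin{proof}
Fix $v\in V$. Given $v'\in V\setminus\{v\}$, choose $U$ with $U(v)=1$ and $U(v')=0$. Equation (\ref{eq:proj}), with $M$ the indicator function of $V\setminus\{v\}$, gives
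$$\sum_{x\in V}c_xU(x)^s=c_v(1-|B_v|).$$
The same computation at $v'$ shows that this sum is zero. Hence $|B_v|\equiv1\pmod p$.

For a linear function $L$ on $W$ with $L(v)=0$, put $\phi(L)=\sum_{S\in B_v}L^{Q-1}(S)$. This is a form of degree $Q-1$ in $L$. If also $L(v')=0$, then (\ref{eq:proj}) with $M=L^{Q-1}$, applied at $v$ and at $v'$, gives $\phi(L)=0$. As $v'$ varies, we see that $\phi$ vanishes on $|B_v|>Q$ distinct hyperplanes. Therefore $\phi=0$.

Let $\Lambda_0,\ldots,\Lambda_{\ell-1}$ be $\gf(q)$-valued linear functions that vanish at $v$. The coefficient of $\prod_jt_j^{(q-1)q^j}$ in $\phi(\sum_jt_j\Lambda_j)$ is
$$\sum_{S\in B_v}\prod_{j=0}^{\ell-1}\Lambda_j^{q-1}(S)=0.$$
The $\Lambda_j$ may be repeated, so the same holds for every nonempty subproduct. It follows that
$$\sum_{S\in B_v}\prod_{j=0}^{\ell-1}\bigl(1-\Lambda_j^{q-1}(S)\bigr)=|B_v|=1\quad\text{in }\gf(q).$$
Thus any $\ell$ such functions have a common zero in $B_v$. The ambient projective space therefore has dimension at least $\ell$, and $B_v$ meets every subspace of codimension $\ell$. By Lemmas \ref{lem:block} and \ref{lem:count}, $B_v$ contains a projective subspace $\Sigma$ of dimension $\ell$.

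The function $L^{Q-1}=\prod_{j<\ell}(L^{q^j})^{q-1}$ is a product of $(q-1)\ell$ linear functions. Its sum over a vector space of dimension $\ell+1$ is therefore zero, and so is its sum over $\Sigma$. Hence $\sum_{S\in B_v\setminus\Sigma}L^{Q-1}(S)=0$.

Take $L=X+tY$ with $X,Y$ as in the proof of Lemma \ref{lem:count}. No $\binom{Q-1}{a}$ with $0\le a<Q$ is divisible by $p$, so
$$\sum_{S\in B_v\setminus\Sigma}X^{Q-1}(S)\,y_S^a=0\qquad(0\leq a<Q).$$
Since $|B_v\setminus\Sigma|<Q$, Lemma \ref{lem:pf} shows that $B_v=\Sigma$. As $B_v$ spans $W/\langle v\rangle$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:lower}
The word $c$ belongs to $\cP(s,\ell)$.
\end{lemma}

\begin{proof}
Put $D=s+(q-1)\ell$. Let $x_j$ be the function $v\mapsto v^{q^j}$ on $W$, with indices read modulo $m$. By Lemmas \ref{lem:moore} and \ref{lem:dim}, any $\ell+2$ consecutive $x_j$ form a basis of the linear functions on $W$.

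Let $v^i$ be one of the monomials defining $\cP(s,\ell)$. On $W$ it is a form of degree $\wt_q(i)$ in $x_0,\ldots,x_{\ell+1}$. Reduce it repeatedly by $x_j^q=x_{j+1}$, expressing $x_{\ell+2}$ in this basis whenever it appears. The result is a linear combination of monomials $M$ in $x_0,\ldots,x_{\ell+1}$ with all exponents at most $q-1$ and with degrees $D-(q-1)k$, $0\leq k\leq\ell$. It remains to show that $\sum_{v\in V}c_vM(v)=0$ for each such $M$.

If $k=0$, this is a check of $\A(s,\ell)$. Otherwise let $j$ be the least index that occurs in $M$, and rewrite one factor $x_j$ as
$$x_j=x_{j-1}^{q-1}x_{j-2}^{q-1}\cdots x_{j-k}^{q-1}\cdot x_{j-k}.$$
Express the last factor $x_{j-k}$ in the basis $x_{\ell+2},\ldots,x_{2\ell+3}$. The indices $-\ell,\ldots,2\ell+3$ are distinct modulo $m$, because $m\geq3\ell+4$. So $M$ becomes a linear combination of monomials of degree $D$ in $x_0,\ldots,x_{m-1}$ with all exponents at most $q-1$. Each of these is a check of $\A(s,\ell)$.
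\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:second}
Let $q>2$ be a prime power, $\ell\geq0$, $m\geq3\ell+4$ and $m\neq3\ell+6$.
\begin{enumerate}
\item If $q$ is odd, then $d(\C_{(q,m,\ell)})=3q^\ell$. The codewords of this weight are exactly the minimum weight codewords of the subcode with defining set $\bigcup_{j\leq\ell}T_{(q,m,j)}$.
\item For every $q$, $d(\C_{(q,m,m-1-\ell)})=q^{\ell+1}$. The codewords of this weight are exactly the minimum weight codewords of the subcode with defining set $\bigcup_{j\geq m-1-\ell}T_{(q,m,j)}$.
\end{enumerate}
More generally, let $1\le s\le q-2$, with $q$ odd if $s=1$. Then $\A(s,\ell)$ and $\cP(s,\ell)$ have the same minimum distance $(s+2)q^\ell$ and the same minimum weight codewords.
\end{theorem}

\begin{proof}
For $\ell=0$ we have $\A(s,\ell)=\cP(s,\ell)$. For $\ell\geq1$, Lemma \ref{lem:lower} shows that every word of $\A(s,\ell)$ of weight at most $(s+2)q^\ell$ lies in the subcode $\cP(s,\ell)$. The general statement now follows from Lemma \ref{lem:prm}. Part 1 is the case $s=1$. Part 2 is the case $s=q-2$ with the coordinates reversed; note that $q-2=1$ only for the odd value $q=3$.
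\end{proof}

Table \ref{tab2} lists some parameters, the dimension being $n-|T_{(q,m,\ell)}|$.

\begin{table}[ht]
\centering
\caption{Exact parameters of some codes $\C_{(q,m,\ell)}$}\label{tab2}
\begin{tabular}{|c|c|c|c|c|}\hline
$q$&$m$&$\ell$&Lower bound in \cite{CSXCD}&Parameters\\\hline
3&7&1, 5&7&$[1093,1016,9]$\\
3&10&2, 7&19&$[29524,28072,27]$\\
4&7&5&13&$[5461,5048,16]$\\
5&7&1&11&$[19531,19076,15]$\\
5&7&5&21&$[19531,18011,25]$\\\hline
\end{tabular}
\end{table}

The theorem also applies to the subcodes $\mathcal S_{3,\ell}(\C)=\C_{(q,m,\ell)}\cap\C_{(q,m,m-1-\ell)}$ of \cite{CSXCD}. Under its hypotheses, their lower bound rises from $(q-1)q^\ell+1$ to $q^{\ell+1}$.

\section{Concluding remarks}\label{sec5}

We have replaced the bounds (\ref{old}) by exact values in the ranges of Theorem \ref{thm:second} and identified the minimum weight codewords there. Together with the bounds of \cite{CSXCD} for odd $m$, Theorem \ref{thm:first} shows that the first class and its duals have a square-root-like bound for every $m$.

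The problem of \cite{CSXCD} is not settled completely. The following cases remain.
\begin{enumerate}
\item {\it The middle third of the values of $\ell$.} Lemma \ref{lem:prm} gives $d(\C_{(q,m,\ell)})\leq\min\{3q^\ell,q^{m-\ell}\}$ for $1\le\ell\le m-2$. The lower bounds of \cite{CSXCD} are therefore sharp up to a factor depending only on $q$. Equality in the upper bound can fail at the centre, since $\C_{(3,3,1)}$ is a $[13,6,6]$ code \cite{CSXCD}. Our proof needs three disjoint blocks of $\ell+1$ digits and does not reach this range.
\item {\it Part 1 of Theorem \ref{thm:second} for even $q$.} Oddness enters only in Case 2 of Lemma \ref{lem:rank}, where a matrix is averaged with its transpose.
\item {\it The exact minimum distances of the first class and of the duals $\C_{(q,m,\ell)}^\perp$.}
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Beutel} A. Beutelspacher, Blocking sets and partial spreads in finite projective spaces, Geom. Dedicata 9 (1980), 425--449.

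\bibitem{Blokhuis} A. Blokhuis, On the size of a blocking set in $\mathrm{PG}(2,p)$, Combinatorica 14 (1994), 111--114.

\bibitem{CSXCD} T. Chen, Z. Sun, C. Xie, H. Chen and C. Ding, Two classes of constacyclic codes with a square-root-like lower bound, arXiv:2404.18438.

\bibitem{CS} Z. Chen and M. Sha, Constacyclic codes with best-known parameters, arXiv:2511.03323.

\bibitem{DLP} N. Durante, G. Longobardi and V. Pepe, $(d,\sigma)$-Veronese variety and some applications, arXiv:2107.07366.

\bibitem{GP} L. Giuzzi and V. Pepe, Families of twisted tensor product codes, arXiv:1107.1066.

\bibitem{Heim} U. Heim, Proper blocking sets in projective spaces, Discrete Math. 174 (1997), 167--176.

\bibitem{KS90} A. Krishna and D. V. Sarwate, Pseudocyclic maximum-distance-separable codes, IEEE Trans. Inf. Theory 36 (1990), 880--884.

\bibitem{LN} R. Lidl and H. Niederreiter, Finite Fields, 2nd ed., Cambridge University Press, 1997.

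\bibitem{LW} J. H. van Lint and R. M. Wilson, On the minimum distance of cyclic codes, IEEE Trans. Inf. Theory 32 (1986), 23--40.

\bibitem{Redei} L. R\'edei, Lacunary Polynomials over Finite Fields, North-Holland, 1973.

\bibitem{Song} X. Song, Binary cyclic codes with large minimum-distance products at near-half rates, arXiv:2612.36857.

\bibitem{Sorensen} A. B. S{\o}rensen, Projective Reed-Muller codes, IEEE Trans. Inf. Theory 37 (1991), 1567--1576.

\bibitem{SDW} Z. Sun, C. Ding and X. Wang, Two classes of constacyclic codes with variable parameters, arXiv:2208.05664.

\bibitem{XF} J. Xu and W. Fang, Binary self-dual cyclic codes with large minimum distance, arXiv:2612.39411.

\end{thebibliography}

\end{document}
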